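\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=black}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}
{\endinnercustomthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}

\begin{document}

\title[Divisibility of Hermite processes and Wick powers]{Infinite divisibility and indecomposability of Hermite processes and Wick powers}
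\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which limits in the Dobrushin--Major--Taqqu theorem are infinitely divisible. More generally, we study the Wick powers of a stationary generalized Gaussian field whose covariance has a regularly varying singularity at the origin. Every Wick power of order at least three is shown to be indecomposable: if it is a sum of two independent fields, then one of them is deterministic. For covariances vanishing at infinity, the Wick square is infinitely divisible if and only if the covariance is the potential density of a symmetric, possibly killed, L\'evy process. In particular, a Hermite process is infinitely divisible if its order is one or two, and indecomposable otherwise. We also show that the Rosenblatt process is not selfdecomposable.
\end{abstract}

\subjclass[2020]{60E07, 60G18, 60G60, 60H05}
\keywords{Hermite process; Rosenblatt process; Wick power; multiple stochastic integrals; infinite divisibility; indecomposable distribution}

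\maketitle

\section{Introduction}

\noindent The limits of sums of many small independent terms are exactly the infinitely divisible laws. Under long-range dependence, other limits appear. Dobrushin and Major \cite{DM} and Taqqu \cite{Ta} showed that the normalized sums of a function of Hermite rank $q$ of a strongly correlated Gaussian sequence converge to the \emph{Hermite process} of order $q$,
\begin{equation}\label{hermite}
Z^{q,H}_t=c_{q,H}\,I_q\Big(\int_0^t\prod_{i=1}^q (s-y_i)_+^{-\frac12-\frac{1-H}{q}}\,ds\Big),\qquad \tfrac12<H<1 .
\end{equation}
Here $I_q$ is the multiple Wiener integral in the variables $y_1,\dots,y_q$. One obtains fractional Brownian motion for $q=1$ and the Rosenblatt process for $q=2$; see \cite{PT}. We ask whether these processes, and their analogues on $\R^d$, can also be built from independent pieces.

A process is \emph{infinitely divisible} if all its finite-dimensional distributions are. It is \emph{indecomposable} if, whenever it has the finite-dimensional distributions of a sum $X+Y$ of two independent processes, either $X$ or $Y$ is deterministic. No stationarity, regularity or integrability is required of $X$ and $Y$.

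For quadratic functionals of Gaussian vectors, such questions go back to L\'evy \cite{Le}. He showed that a Wishart matrix with one degree of freedom can be indecomposable, and raised the problem of the infinite divisibility of a vector of Gaussian squares. Griffiths \cite{Gr} and Bapat \cite{Ba} solved that problem. Eisenbaum and Kaspi \cite{EK} treated Gaussian processes with pointwise values, and showed that the relevant covariances are, up to multiplicative weights, the Green functions of symmetric Markov processes. Motivated in part by limit theorems under long-range dependence, Basse-O'Connor, Pedersen and Rohde \cite{BPR} took up the problem for more general vectors in the second Wiener chaos.

A single element of the second chaos is always infinitely divisible, being a sum of independent centered gamma variables with real coefficients. The Rosenblatt distribution is studied from this point of view in \cite{MT,VT}. This argument gives no information on joint laws. For generalized fields, a sufficient condition is known: Le Jan \cite{LJ} and Le Jan, Marcus and Rosen \cite{LMR} showed that when the covariance is a Markovian potential density, the Wick square is the centered occupation field of a Poisson process of loops. To our knowledge, neither the necessity of such a condition for covariances that are infinite on the diagonal, nor the case of processes of order $q\ge3$, had been settled in the literature.

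We answer both questions in the following setting. A \emph{covariance} is a continuous even function $G\not\equiv0$ on $\R^d\setminus\{0\}$ which is locally integrable on $\R^d$ and positive definite. Let $\varphi$ be the centered generalized Gaussian field with covariance $G(x-y)$, and let $\F$ be the space of bounded Borel functions with bounded support. If $G\in L^q_{\rm loc}(\R^d)$, the Wick powers
\[
Z_n(f)=\int f(x)\,{:}\varphi(x)^n{:}\;dx,\qquad f\in\F,\quad 1\le n\le q,
\]
are well defined (see Section \ref{prelim}). Our first result uses the following assumption on the singularity of $G$.

\begin{enumerate}
\item[$(S_q)$] There is a nonincreasing function $g\colon(0,\infty)\to(0,\infty)$ with $g(0+)=\infty$, regularly varying at $0$ with index $-D$, where $0\le D<d/q$, such that $G(ru)/g(r)\to A(u)$ as $r\to0$, uniformly in $|u|=1$, for some function $A\not\equiv0$.
\end{enumerate}

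The limit fields of \cite{DM} are the fields $Z_q$ with $G(x)=A(x/|x|)|x|^{-D}$ and $0<D<d/q$. The massive Gaussian free field in the plane satisfies $(S_q)$ for every $q$, with $D=0$.

For an open set $O\subset\R^d$, let $\F(O)$ consist of the functions of $\F$ that vanish almost everywhere outside $O$. We call $\I\subset\F(O)$ \emph{total} if every $f\in C_c(O)$ is an $L^2$ limit of linear combinations of elements of $\I$, all supported in one bounded set. Examples are $\F(O)$ itself and, for $O=(0,T)$, the family $\{\one_{[0,t]}\colon t\le T\}$.

\begin{theorem}\label{thm-high}
Let $q\ge3$ and let $G$ be a covariance satisfying $(S_q)$. For every nonempty connected open set $O\subset\R^d$ and every total family $\I\subset\F(O)$, the process $(Z_q(f))_{f\in\I}$ is indecomposable. In particular, it is not infinitely divisible.
\end{theorem}

For $q=2$, the answer depends on the covariance. We say that $G$ is a \emph{L\'evy potential} if $G(x)\,dx=\int_0^\infty m_t(dx)\,dt$ for a weakly continuous convolution semigroup $(m_t)_{t\ge0}$ of symmetric subprobability measures with $m_0=\delta_0$. Equivalently, $G$ is the potential density of a symmetric L\'evy process, possibly killed at a constant rate. The next result does not require $(S_2)$.

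\begin{theorem}\label{thm-two}
Let $G\in L^2_{\rm loc}(\R^d)$ be a covariance that tends to $0$ at infinity. Then $(Z_2(f))_{f\in\F}$ is infinitely divisible if and only if $G$ is a L\'evy potential.
\end{theorem}

The new part of Theorem \ref{thm-two} is the necessity. Under additional assumptions on the transition densities, which hold for the stable processes arising below, the sufficiency follows from \cite{LJ,LMR}. We include a short direct proof of it.

Together, the two theorems identify all the infinitely divisible Dobrushin--Major limits. They are the Gaussian ones, and those of order two for which $G$ is the potential density of a symmetric stable process of index $d-D$. The most familiar cases read as follows.

\begin{corollary}\label{cor}
Let $\frac12<H<1$ and $T>0$.
\begin{enumerate}[(i)]
\item For every $q\ge3$, the Hermite process $(Z^{q,H}_t)_{t\le T}$ is indecomposable.
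\item The Rosenblatt process $(Z^{2,H}_t)_{t\le T}$ is infinitely divisible, but some of its finite-dimensional distributions are not selfdecomposable.
\item The isotropic Rosenblatt field on $\R^d$, that is, $Z_2$ with $G(x)=|x|^{-D}$ and $0<D<d/2$, is infinitely divisible if and only if $D\ge d-2$.
\end{enumerate}
\end{corollary}

By (i), no scheme that superposes independent, uniformly negligible sources can converge to a Hermite process of order three or more. By (ii), the Thorin property discussed in \cite{MT}, which implies selfdecomposability, holds for linear combinations of the values of the Rosenblatt process but not for all their joint laws. The condition in (iii) always holds for $d\le2$, means $D\ge1$ for $d=3$, and never holds for $d\ge4$. Our results concern processes. We do not decide whether the single random variable $Z^{q,H}_1$ is infinitely divisible, nor whether a Wick square that is not infinitely divisible must be indecomposable.

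The proof of Theorem \ref{thm-high} uses general forms of two known facts about quadratic variations. The first is that the renormalized quadratic variation of a non-Gaussian Hermite process converges in $L^2$ to an element of the second chaos \cite{TV,CTV}. The second is that, at this scale, the covariation of two independent processes is negligible, because its variance involves only the product of their covariances. This computation appears in \cite{CRTT}, and in \cite[Proposition 2]{BDT}, where it shows that a Wishart matrix with independent Rosenblatt rows has a diagonal limit.

We apply these facts to the unknown summands of a decomposition of $Z_q$. They show that the decomposition is inherited by $Z_2$ and by $Z_{q-2},Z_{q-4},\dots$, hence by both $Z_p$ and $Z_{2p}$ for $p=1$ or $p=2$. Since $Z_{2p}$ is a renormalized square of $Z_p$, the product of the two summands of $Z_p$ must vanish, and this forces one of them to be zero. For Theorem \ref{thm-two}, we show that infinite divisibility prevents the covariance from changing sign under exponential tilting, and we then construct the resolvent of the L\'evy process.

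Section \ref{prelim} defines Wick powers and their products. Section \ref{sec-high} treats the orders $q\ge3$ and selfdecomposability. Section \ref{sec-two} treats Wick squares and ends with the proof of Corollary \ref{cor}.

\section{Preliminaries}\label{prelim}

\noindent We use the standard properties of multiple Wiener integrals, for which we refer to \cite{NP}. In this section, $G\in L^q_{\rm loc}(\R^d)$ is a covariance.

\subsection{Wick powers}

Let $\HH$ be the Hilbert space obtained from $\F$ with the inner product $\iint f(x)G(x-y)h(y)\,dx\,dy$. Let $\varphi$ be an isonormal process on $\HH$, with multiple integrals $I_n$. Fix a smooth, even, compactly supported mollifier $(\rho_\delta)_{\delta>0}$ and put $e_x^\delta=\rho_\delta(\cdot-x)$. Then
\[
\langle e_x^\delta,e_y^\eta\rangle_\HH=G_{\delta,\eta}(x-y),\qquad G_{\delta,\eta}=G*\rho_\delta*\rho_\eta .
\]
As $\delta,\eta\to0$, we have $G_{\delta,\eta}^n\to G^n$ in $L^1_{\rm loc}$ for $n\le q$, and $G_{\delta,\eta}\to G$ locally uniformly away from $0$. By the isometry property, the limit
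\[
Z_n(f)=\lim_{\delta\to0}I_n\Big(\int f(x)\,(e_x^\delta)^{\otimes n}\,dx\Big),\qquad 1\le n\le q,
\]
exists in $L^2(\Omega)$. We have $Z_1=\varphi$ and
\begin{equation}\label{cov}
\E\big(Z_n(f)Z_n(h)\big)=n!\iint f(x)\,G(x-y)^n\,h(y)\,dx\,dy .
\end{equation}
By Young's inequality, for functions supported in a fixed bounded set,
\begin{equation}\label{young}
\norm{Z_n(f)}_{L^2(\Omega)}\le C\norm{f}_{L^2(\R^d)} .
\end{equation}

Take $d=1$ and $G(x)=|x|^{-D}$ with $D=(2-2H)/q$. A constant multiple of the map $f\mapsto\int f(s)(s-\cdot)_+^{-(1+D)/2}ds$ is an isometry from $\HH$ into $L^2(\R)$. Under this isometry, \eqref{hermite} is a constant multiple of the process $Z_q(\one_{[0,t]})$.

\subsection{Products of Wick powers}

Let $0\le m,n\le q$ with $m+n\ge1$, and let $K$ be a bounded Borel function on $\R^d\times\R^d$ with bounded support. As above, the limit
\[
N_{m,n}(K)=\lim_{\delta\to0}I_{m+n}\Big(\iint K(x,y)\,(e_x^\delta)^{\otimes m}\otimes(e_y^\delta)^{\otimes n}\,dx\,dy\Big)
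\]
exists in $L^2(\Omega)$. It satisfies $\E\big(N_{m,n}(K)^2\big)\le(m+n)!\norm{K}_{m,n}^2$, where
\[
\norm{K}_{m,n}^2=\int K(x,y)K(x',y')\,G(x-x')^m\,G(y-y')^n\,dx\,dy\,dx'\,dy'
\]
is the squared norm of the unsymmetrized kernel.

Fix an open set $O$. Let $\K$ be the space of continuous functions with compact support in $\{(x,y)\in O^2\colon x\ne y\}$. We write $KG^i$ for the function $K(x,y)G(x-y)^i$. For $1\le a,b\le q$ and $K\in\K$, define
\begin{equation}\label{defB}
B_{a,b}(K)=\sum_{\substack{0\le i\le a\wedge b\\ 2i<a+b}}i!\binom ai\binom bi\,N_{a-i,b-i}(KG^i).
\end{equation}
We call $K$ \emph{elementary} if it is a finite sum $\sum_l f_l\otimes h_l$, where, for each $l$, the functions $f_l,h_l\in C_c(O)$ have disjoint supports.

\begin{lemma}\label{product}
If $K=\sum_l f_l\otimes h_l$ is elementary, then
\begin{equation}\label{Bprod}
B_{a,b}(K)=\sum_l\Big(Z_a(f_l)Z_b(h_l)-\E\big(Z_a(f_l)Z_b(h_l)\big)\Big).
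\end{equation}
Every $K\in\K$ is a uniform limit of elementary kernels $K_r$ supported in a fixed compact set, such that $\norm{K_r-K}_{a,b}\to0$ and $B_{a,b}(K_r)\to B_{a,b}(K)$ in $L^2(\Omega)$.
\end{lemma}

\begin{proof}
The product formula for multiple integrals gives \eqref{Bprod} for the mollified variables, with $G_{\delta,\delta}^i$ in place of $G^i$. Since $G_{\delta,\delta}(x-y)\to G(x-y)$ uniformly on the support of $f_l\otimes h_l$, we can let $\delta\to0$.

For the second assertion, take $K_r=\sum_{l,l'}K(x_l,x_{l'})\,\chi_l\otimes\chi_{l'}$. Here $(\chi_l)$ is a locally finite continuous partition of unity whose supports have diameter at most $1/r$, and $x_l$ lies in the support of $\chi_l$. For large $r$, these kernels are elementary and supported in a fixed compact set away from the diagonal, and they converge uniformly to $K$. On kernels supported in that set, $\norm{\cdot}_{a,b}$ and $\norm{B_{a,b}(\cdot)}_{L^2(\Omega)}$ are bounded by a multiple of the uniform norm.
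\end{proof}

\section{Wick powers of order at least three}\label{sec-high}

\noindent Throughout this section, $G$ satisfies $(S_q)$ for some $q\ge2$, and $O$ is nonempty, open and connected. The restriction $q\ge3$ is needed only in Subsection \ref{proof-high}.

\subsection{Covariations of Wick powers}

Assumption $(S_q)$ and Karamata's theorem give, for $|x|$ and $r$ in bounded sets and $0\le n\le q$,
\begin{equation}\label{rv}
|G(x)|\le Cg(|x|),\quad g(r/2)\le Cg(r),\quad \int_{|w|\le r}g(|w|)^n\,dw\le Cr^dg(r)^n .
\end{equation}
Moreover, $r^dg(r)^n\to0$ as $r\to0$.

The function $A$ is continuous. Fix a continuous probability density $k$ with compact support in $\{u\colon 0<|u|<1,\ A(u/|u|)\ne0\}$. For $f\in C_c(O)$, put
\[
K_\eps(x,y)=f(x)\,\eps^{-d}\,k\Big(\frac{y-x}{\eps}\Big).
\]
For small $\eps$, we have $|G(x-y)|\ge c\,g(\eps)$ on the support of $K_\eps$, with $c>0$. Hence $K_\eps G^{-j}\in\K$ for every integer $j$.

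\begin{lemma}\label{estimates}
Let $0\le m,n\le q$. The following hold as $\eps\to0$.
\begin{enumerate}[(i)]
\item If $l\ge1$ and $0\le m+n-2l\le q$, then $\norm{K_\eps G^{-l}}_{m,n}\to0$.
\item If $1\le m+n\le q$, then $N_{m,n}(K_\eps)\to Z_{m+n}(f)$ in $L^2(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U,U'$ be independent with density $k$, and let $U''$ stand for either $U$ or $U-U'$. Then $U''$ has a bounded density and $|U''|\le2$. For $w$ in a bounded set,
\begin{equation}\label{average}
\E\,|G(w+\eps U'')|^n\le C\,g(|w|\vee\eps)^n .
\end{equation}
Indeed, if $|w|\ge4\eps$, then $|w+\eps U''|\ge|w|/2$, and the first two bounds in \eqref{rv} apply. Otherwise, use the third bound with $r=6\eps$.

To prove (i), put $s=m+n-2l$. By \eqref{rv} and \eqref{average}, for some $R$ depending on $f$,
\begin{align*}
\norm{K_\eps G^{-l}}_{m,n}^2&\le Cg(\eps)^{-2l}\int_{|w|\le R}g(|w|)^m\,g(|w|\vee\eps)^n\,dw\\
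&\le C\eps^dg(\eps)^s+C\int_{\eps<|w|\le R}\Big(\frac{g(|w|)}{g(\eps)}\Big)^{2l}g(|w|)^s\,dw .
\end{align*}
The first term tends to $0$ since $s\le q$. The second tends to $0$ by dominated convergence, since the ratio is at most $1$ and $g(\eps)\to\infty$.

To prove (ii), consider the unsymmetrized kernel of $N_{m,n}(K_\eps)$. Its squared norm, and its inner product with the kernel of $Z_{m+n}(f)$, are both of the form
\[
\iint f(x)f(x')\,G(x-x')^m\;\E\big(G(x-x'+\eps U'')^n\big)\,dx\,dx' .
\]
By \eqref{average}, the integrand is dominated by $C|f(x)f(x')|\,g(|x-x'|)^{m+n}$, which is integrable. Since $G$ is continuous away from $0$, both quantities tend to $\iint f(x)f(x')G(x-x')^{m+n}dx\,dx'$. This is the squared norm of the kernel of $Z_{m+n}(f)$, so the kernels converge.
\end{proof}

The next proposition is a form of the short-distance (operator product) expansion of a Gaussian field. Formula \eqref{A} is a variant of the limit theorems in \cite{TV,CTV}.

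\begin{prop}\label{ope}
Let $f\in C_c(O)$, and write $o(1)$ for a term that tends to $0$ in $L^2(\Omega)$ as $\eps\to0$. Then
\begin{align}
B_{q,q}(K_\eps G^{1-q})&=q\,q!\,Z_2(f)+o(1),\label{A}\\
B_{1,1}(K_\eps)&=Z_2(f)+o(1).\label{B}
\end{align}
For $3\le a\le q$, with $\gamma_\eps=\int k(u)G(\eps u)\,du$,
\begin{align}
B_{a,2}(K_\eps G^{-2})&=a(a-1)\,Z_{a-2}(f)+o(1),\label{C}\\
B_{a,2}(K_\eps G^{-1})&=2a\,Z_a(f)+a(a-1)\,\gamma_\eps\,Z_{a-2}(f)+o(1).\label{D}
\end{align}
If $q\ge4$, then
\begin{equation}\label{E}
B_{4,4}(K_\eps G^{-2})-24\,B_{2,2}(K_\eps)=48\,Z_4(f)+o(1).
\end{equation}
\end{prop}

\begin{proof}
Let $0\le j\le a\wedge b$ with $1\le a+b-2j\le q$, and take $K=K_\eps G^{-j}$ in \eqref{defB}. The terms with $i<j$ tend to $0$ by Lemma \ref{estimates}(i), applied with $l=j-i$. The term $i=j$ converges by Lemma \ref{estimates}(ii). Therefore
\begin{multline*}
B_{a,b}(K_\eps G^{-j})=j!\binom aj\binom bj Z_{a+b-2j}(f)\\
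+\sum_{\substack{j<i\le a\wedge b\\ 2i<a+b}}i!\binom ai\binom bi N_{a-i,b-i}(K_\eps G^{i-j})+o(1).
\end{multline*}
The sum is empty when $(a,b,j)$ equals $(q,q,q-1)$, $(1,1,0)$ or $(a,2,2)$. This gives \eqref{A}, \eqref{B} and \eqref{C}. For $(a,2,1)$, the sum has the single term $i=2$, and $N_{a-2,0}(K_\eps G)=\gamma_\eps Z_{a-2}(f)$. This gives \eqref{D}. Finally,
\begin{align*}
B_{2,2}(K_\eps)&=Z_4(f)+4\,N_{1,1}(K_\eps G)+o(1),\\
B_{4,4}(K_\eps G^{-2})&=72\,Z_4(f)+96\,N_{1,1}(K_\eps G)+o(1),
\end{align*}
and the terms in the second chaos cancel exactly in \eqref{E}.
\end{proof}

\subsection{Covariations of independent summands}

Suppose that the probability space, enlarged if necessary, carries two independent $\sigma$-fields $\mathcal X$ and $\mathcal Y$. On centered square integrable variables, put
\[
P=\E(\,\cdot\mid\mathcal X),\qquad Q=\E(\,\cdot\mid\mathcal Y),\qquad M=\mathrm{Id}-P-Q .
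\]
By independence, $PQ=QP=0$, so $M$ is an orthogonal projection. Write $X_n(f)=PZ_n(f)$ and $Y_n(f)=QZ_n(f)$. These variables have moments of all orders.

\begin{definition}
The field $Z_n$ is \emph{additive} if $Z_n(f)=X_n(f)+Y_n(f)$, that is, $MZ_n(f)=0$, for every $f\in\F(O)$.
\end{definition}

By \eqref{young}, it is enough to check this identity for $f\in C_c(O)$, or for $f$ in a total family.

\begin{lemma}\label{coupling}
Let $\I\subset\F(O)$ be total. Suppose that $(Z_q(f))_{f\in\I}$ has the finite-dimensional distributions of $X+Y$, where $X$ and $Y$ are independent and neither is deterministic. Then there are independent $\sigma$-fields $\mathcal X,\mathcal Y$ on an extension of the probability space for which $Z_q$ is additive and neither $X_q$ nor $Y_q$ vanishes identically on $\F(O)$.
\end{lemma}

\begin{proof}
By separability, $\I$ has a countable total subfamily $\I_0$. We may assume that $\I_0$ contains an index at which $X$ is not constant, and one at which $Y$ is not constant. Using a regular conditional distribution of $(X,Y)$ given $X+Y$, we realize $(X(f),Y(f))_{f\in\I_0}$ on an extension of the space of $\varphi$, in such a way that $Z_q(f)=X(f)+Y(f)$ almost surely for $f\in\I_0$.

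Independent summands of a square integrable variable are square integrable, so we may center $X$ and $Y$. Let $\mathcal X$ and $\mathcal Y$ be the $\sigma$-fields they generate. Then $X_q=X$ and $Y_q=Y$ on $\I_0$, which proves the lemma.
\end{proof}

\begin{lemma}\label{mixed}
Suppose that $Z_a$ and $Z_b$ are additive. For an elementary kernel $K=\sum_lf_l\otimes h_l$,
\begin{align}
MB_{a,b}(K)&=\sum_l\big(X_a(f_l)Y_b(h_l)+Y_a(f_l)X_b(h_l)\big),\label{MB}\\
QB_{a,b}(K)&=\sum_l\Big(Y_a(f_l)Y_b(h_l)-\E\big(Y_a(f_l)Y_b(h_l)\big)\Big).\label{QB}
\end{align}
Moreover, if $j\ge1$ and $0\le a+b-2j\le q$, then
\begin{equation}\label{negligible}
MB_{a,b}(K_\eps G^{-j})\longrightarrow0\quad\text{in }L^2(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Insert $Z_a=X_a+Y_a$ and $Z_b=X_b+Y_b$ in \eqref{Bprod}. A product of a centered $\mathcal X$-measurable variable and a centered $\mathcal Y$-measurable variable is annihilated by both $P$ and $Q$. This gives \eqref{MB} and \eqref{QB}.

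Let $\Sigma_X$ and $\Sigma_Y$ be the covariance matrices of $(X_a(f_l))_l$ and $(Y_b(h_l))_l$. Let $\Sigma_a$ and $\Sigma_b$ be those of $(Z_a(f_l))_l$ and $(Z_b(h_l))_l$. As quadratic forms, $0\le\Sigma_X\le\Sigma_a$ and $0\le\Sigma_Y\le\Sigma_b$. By independence and \eqref{cov},
\[
\E\Big(\Big(\sum_lX_a(f_l)Y_b(h_l)\Big)^2\Big)=\tr(\Sigma_X\Sigma_Y)\le\tr(\Sigma_a\Sigma_b)=a!\,b!\norm{K}_{a,b}^2 .
\]
The other half of \eqref{MB} satisfies the same bound. Hence
\[
\norm{MB_{a,b}(K)}_{L^2(\Omega)}\le2\sqrt{a!\,b!}\,\norm{K}_{a,b}.
\]
By Lemma \ref{product}, this inequality holds for all $K\in\K$. Now \eqref{negligible} follows from Lemma \ref{estimates}(i).
\end{proof}

The condition $j\ge1$ in \eqref{negligible} is essential. The next lemma shows that the same conclusion for $j=0$ forces the decomposition to be trivial.

\begin{lemma}\label{trivial}
Let $1\le p\le q$. Suppose that $Z_p$ is additive and that $MB_{p,p}(K_\eps)\to0$ in $L^2(\Omega)$ for every $f\in C_c(O)$. Then $X_p$ or $Y_p$ vanishes identically on $\F(O)$.
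\end{lemma}

\begin{proof}
Let $h\in\F(O)$. By \eqref{young} and the Riesz representation theorem, there are functions $u_h,v_h$, square integrable on bounded subsets of $O$, such that for all $f\in\F(O)$,
\[
\E\big(X_p(f)X_p(h)\big)=\int fu_h,\qquad \E\big(Y_p(f)Y_p(h)\big)=\int fv_h .
\]
By \eqref{MB} and independence, for $h,h'\in\F(O)$,
\[
\E\big(MB_{p,p}(K)\,X_p(h)\,Y_p(h')\big)=\iint K(x,y)\big(u_h(x)v_{h'}(y)+v_{h'}(x)u_h(y)\big)\,dx\,dy .
\]
This holds first for elementary $K$, and then for all $K\in\K$ by Lemma \ref{product}. Take $K=K_\eps$ and let $\eps\to0$. The left-hand side tends to $0$, and the right-hand side tends to $2\int fu_hv_{h'}$. Since $f\in C_c(O)$ is arbitrary,
\begin{equation}\label{uv}
u_h\,v_{h'}=0\quad\text{almost everywhere in }O .
\end{equation}

Let $E\subset O$ be the union of the sets $\{u_h\ne0\}$, with $h$ in a countable total family. If $f\in\F(O)$ vanishes on $E$, then $X_p(f)$ is orthogonal to every $X_p(h)$, so $X_p(f)=0$. If $f$ vanishes outside $E$, then \eqref{uv} gives $\E(Y_p(f)^2)=\int fv_f=0$. Thus $Z_p(f)$ is $\mathcal Y$-measurable in the first case and $\mathcal X$-measurable in the second. Two such variables are uncorrelated. By \eqref{cov}, $G(x-y)=0$ for almost every $(x,y)\in E\times(O\setminus E)$.

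By $(S_q)$, the function $G$ has no zero in some set $\Gamma$ which is the intersection of a nonempty open cone with a ball centered at $0$. As $G$ is even, for almost every $v\in\Gamma$ we obtain
\[
\one_E(x+v)=\one_E(x)\quad\text{for almost every }x\in O\cap(O-v).
\]
By continuity of translations in $L^1_{\rm loc}$, this holds for every $v\in\Gamma$. Hence the distributional derivatives of $\one_E$ in the directions of $\Gamma$ vanish on $O$. These directions span $\R^d$ and $O$ is connected, so either $E$ or $O\setminus E$ is a null set. Accordingly, $X_p\equiv0$ or $Y_p\equiv0$ on $\F(O)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-high}}\label{proof-high}

We can now prove the first main result, whose statement we recall.

\begin{customthm}{1}
Let $q\ge3$ and let $G$ be a covariance satisfying $(S_q)$. For every nonempty connected open set $O\subset\R^d$ and every total family $\I\subset\F(O)$, the process $(Z_q(f))_{f\in\I}$ is indecomposable. In particular, it is not infinitely divisible.
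\end{customthm}

\begin{proof}
By Lemma \ref{coupling}, it suffices to assume that $Z_q$ is additive and to show that $X_q$ or $Y_q$ vanishes on $\F(O)$. Put $p=1$ if $q$ is odd and $p=2$ if $q$ is even.

\medskip
\noindent\textbf{Step 1: the fields $Z_p$ and $Z_{2p}$ are additive.}
Apply $M$ to \eqref{A}. The left-hand side tends to $0$ by \eqref{negligible}, so $Z_2$ is additive. If $Z_a$ is additive and $3\le a\le q$, the same argument applied to \eqref{C} shows that $Z_{a-2}$ is additive. Starting from $a=q$, we reach $Z_1$ when $q$ is odd. When $q$ is even, we have $q\ge4$, and $Z_4$ is among $Z_q,Z_{q-2},\dots$.

\medskip
\noindent\textbf{Step 2: the decomposition of $Z_p$ is trivial.}
If $p=1$, then \eqref{B} gives $MB_{1,1}(K_\eps)\to MZ_2(f)=0$. If $p=2$, apply $M$ to \eqref{E}. We have $MZ_4(f)=0$, and $MB_{4,4}(K_\eps G^{-2})\to0$ by \eqref{negligible}. Hence $MB_{2,2}(K_\eps)\to0$. In both cases Lemma \ref{trivial} applies. Exchanging $\mathcal X$ and $\mathcal Y$ if necessary, we may assume that $Y_p\equiv0$ on $\F(O)$.

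\medskip
\noindent\textbf{Step 3: the decomposition of $Z_q$ is trivial.}
Let $f\in C_c(O)$. If $p=1$, then $\varphi(h)$ is $\mathcal X$-measurable for every $h\in\F(O)$. By construction, $Z_q(f)$ is a limit of functions of these variables. It is therefore $\mathcal X$-measurable, and $Y_q(f)=0$.

If $p=2$, then \eqref{QB} and Lemma \ref{product} give $QB_{q,2}(K)=0$ for every $K\in\K$. Applying $Q$ to \eqref{C} with $a=q$, we get $Y_{q-2}(f)=0$. Applying $Q$ to \eqref{D} with $a=q$, we then get $Y_q(f)=0$.

In both cases, \eqref{young} shows that $Y_q$ vanishes on $\F(O)$. This proves indecomposability.

\medskip
Finally, suppose that all the finite-dimensional distributions were infinitely divisible. Their infinitely divisible convolution square roots are unique, hence consistent. They would define a decomposition into two independent, identically distributed processes. These are not deterministic, because the covariance \eqref{cov} does not vanish identically on $\F(O)$. This is a contradiction.
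\end{proof}

\subsection{Selfdecomposability of the Wick square}

A law is \emph{selfdecomposable} if, for every $c\in(0,1)$, it is the law of $cZ'+X$, where $Z'$ has that law and $X$ is independent of $Z'$. The preceding tools also exclude this property when $q=2$.

\begin{prop}\label{notsd}
Assume $(S_2)$ and let $\I\subset\F(O)$ be total. Then some finite-dimensional distribution of $(Z_2(f))_{f\in\I}$ is not selfdecomposable.
\end{prop}

\begin{proof}
Suppose the contrary and fix $c\in(0,1)$. Selfdecomposable laws have nonvanishing characteristic functions, so the laws of the remainders $X$ are unique and consistent. As in Lemma \ref{coupling}, we can then make $Z_2$ additive with $Y_2=cZ'$, where $Z'$ has the same law as $Z_2$ on a countable total family. By linearity and \eqref{young}, $Z'=Y_2/c$ has the same law as $Z_2$ on all of $\F(O)$.

Choose $f\in C_c(O)$ with $Z_2(f)\ne0$. By \eqref{A} with $q=2$ and Lemma \ref{product}, there are elementary kernels $K_r$ such that $B_{2,2}(K_r)\to Z_2(f)$ in $L^2(\Omega)$. Let $B'(K_r)$ be the right-hand side of \eqref{Bprod} with $Z'$ in place of $Z_2$. By equality in law, $B'(K_r)\to Z'(f)$. On the other hand, \eqref{QB} gives $QB_{2,2}(K_r)=c^2B'(K_r)$. In the limit, $cZ'(f)=c^2Z'(f)$, which is impossible.
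\end{proof}

\section{Wick squares}\label{sec-two}

\noindent In this section, $G\in L^2_{\rm loc}(\R^d)$ is a covariance that tends to $0$ at infinity. We write $\F_+$ for the set of nonnegative functions in $\F$.

\subsection{Tilted covariances}

Let $\Lambda$ be a ball containing the supports of the functions under consideration. Let $J\colon\HH\to L^2(\Lambda)$ be the adjoint of the natural map $L^2(\Lambda)\to\HH$. Then $JJ^*$ is the Hilbert--Schmidt operator on $L^2(\Lambda)$ with kernel $G(x-y)$, which we also denote by $G$. We identify functions with multiplication operators.

Viewed as an operator on $\HH$, the kernel of $Z_2(f)$ is $T_f=J^*fJ$. If $(\lambda_i)$ are its eigenvalues, then
\begin{equation}\label{chi}
Z_2(f)=\sum_i\lambda_i(\xi_i^2-1),
\end{equation}
with independent standard Gaussian variables $\xi_i$. When $f\in\F_+$, all the $\lambda_i$ are nonnegative. Consequently, for $V\in\F_+$,
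\[
L(V):=\log\E\big(e^{-Z_2(V)/2}\big)=\tfrac12\tr\big(T_V-\log(1+T_V)\big).
\]
Put $G_V=J(1+T_V)^{-1}J^*$. Differentiating $n\ge2$ times in directions $f_1,\dots,f_n\in\F_+$, we obtain
\begin{equation}\label{deriv}
(-1)^n\,\partial_{f_1}\cdots\partial_{f_n}L(V)=\frac12\sum_{\pi}\tr\big(f_nG_V\,f_{\pi(1)}G_V\cdots f_{\pi(n-1)}G_V\big),
\end{equation}
where $\pi$ runs over the permutations of $\{1,\dots,n-1\}$.

Let $S=V^{1/2}GV^{1/2}$, which is a nonnegative operator. The operator $G_V$ has the kernel
\begin{equation}\label{kernel}
G_V(x,y)=G(x-y)-\big\langle V^{1/2}G(x-\cdot),\,(1+S)^{-1}V^{1/2}G(y-\cdot)\big\rangle_{L^2}.
\end{equation}
This kernel does not depend on $\Lambda$. It is symmetric, and it is continuous for $x\ne y$ because translations are continuous in $L^2_{\rm loc}$. From \eqref{kernel} and the definition of $G_V$, we get
\begin{gather}
G(x-y)=G_V(x,y)+\int G(x-z)V(z)G_V(z,y)\,dz,\qquad x\ne y,\label{res1}\\
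G_V-G_{W}=G_V(W-V)G_{W},\qquad V,W\in\F_+,\label{res2}\\
V^{1/2}G_VV^{1/2}=S(1+S)^{-1}\le1 .\label{contraction}
\end{gather}

\begin{prop}\label{criterion}
The field $(Z_2(f))_{f\in\F}$ is infinitely divisible if and only if $G_V(x,y)\ge0$ for all $V\in\F_+$ and all $x\ne y$.
\end{prop}

\begin{proof}
Assume first that $Z_2$ is infinitely divisible, and let $f,h,V\in\F_+$. By \eqref{chi}, each coordinate of the vector $(Z_2(f),Z_2(h),Z_2(V))$ has no Gaussian part, and its L\'evy measure is carried by $(0,\infty)$. Hence the vector has no Gaussian part, and its L\'evy measure $\nu$ is carried by $[0,\infty)^3$. Comparing \eqref{deriv} for $n=2$ with the L\'evy--Khintchine formula gives
\[
\iint f(x)h(y)\,G_{tV}(x,y)^2\,dx\,dy=\frac12\int z_1z_2\,e^{-tz_3/2}\,\nu(dz),\qquad t\ge0 .
\]
The right-hand side is nonincreasing in $t$. Since $f,h\in\F_+$ are arbitrary, $t\mapsto G_{tV}(x,y)^2$ is nonincreasing for every $x\ne y$.

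We next show that $G>0$. Suppose that $G(x-y)=0$ for some $x\ne y$. Then $G_{tV}(x,y)=0$ for all $t\ge0$ and $V\in\F_+$. Differentiating \eqref{kernel} at $t=0$ yields $\int G(x-z)V(z)G(z-y)\,dz=0$. Hence $G(u)G(v)=0$ whenever $u,v\ne0$ and $u+v=x-y$. This shows that $\{G\ne0\}\cup\{0\}$ is closed under addition. It is therefore a subgroup of $\R^d$ with nonempty interior, so it equals $\R^d$. Being continuous, even and without zeros, $G$ has constant sign. The sign is positive because $G$ is positive definite.

The function $t\mapsto G_{tV}(x,y)$ is thus continuous, positive at $t=0$, and has a nonincreasing square. If it reaches $0$, it stays there. Hence $G_V(x,y)\ge0$.

Conversely, assume that all the kernels $G_V$ are nonnegative. By linearity, it is enough to consider a vector $(Z_2(f_1),\dots,Z_2(f_m))$ with $f_i\in\F_+$. Its log-Laplace transform is $\ell(t)=L(2\sum_it_if_i)$ for $t\in[0,\infty)^m$. By \eqref{deriv}, each function $\partial_i\partial_j\ell$ is completely monotone, and it is continuous at $0$. By the multivariate Bernstein theorem \cite{BCR}, it is the Laplace transform of a finite positive measure $\varrho_{ij}$ on $[0,\infty)^m$.

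The symmetry of the fourth derivatives of $\ell$ gives $z_iz_j\varrho_{ll}=z_l^2\varrho_{ij}$. Define $\nu=|z|^{-2}\sum_l\varrho_{ll}$ on $\{z\ne0\}$. Then $\int|z|^2d\nu<\infty$, and $\varrho_{ij}=z_iz_j\nu$ away from $0$. The matrix $\Sigma=(\varrho_{ij}(\{0\}))$ is the limit of the Hessian of the convex function $\ell$ as all $t_i\to\infty$, so it is nonnegative definite. Since $\ell$ and its gradient vanish at $0$,
\[
\ell(t)=\tfrac12\langle t,\Sigma t\rangle+\int\big(e^{-\langle t,z\rangle}-1+\langle t,z\rangle\big)\,\nu(dz).
\]
This is the log-Laplace transform of an infinitely divisible law. A law is determined by its Laplace transform on an open set where the transform is finite, so the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thm-two}}

It remains to identify the covariances that satisfy the condition of Proposition \ref{criterion}.

\begin{customthm}{2}
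Let $G\in L^2_{\rm loc}(\R^d)$ be a covariance that tends to $0$ at infinity. Then $(Z_2(f))_{f\in\F}$ is infinitely divisible if and only if $G$ is a L\'evy potential.
\end{customthm}

\begin{proof}
Suppose first that $G$ is the potential density of a symmetric L\'evy process $(\omega_t)$ with lifetime $\zeta\le\infty$. For $f,V\in\F_+$, the function
\[
u(x)=\E_x\int_0^\zeta e^{-\int_0^tV(\omega_s)\,ds}f(\omega_t)\,dt
\]
is bounded and nonnegative. By the Markov property, it solves $u+GVu=Gf$. By \eqref{res1}, $G_Vf$ solves the same equation. The operator $1+GV$ is injective on $L^2(\Lambda)$: if $w+GVw=0$, then $(1+S)V^{1/2}w=0$, so $Vw=0$ and $w=0$. Hence $G_Vf=u\ge0$, and $Z_2$ is infinitely divisible by Proposition \ref{criterion}.

Now suppose that $Z_2$ is infinitely divisible. By Proposition \ref{criterion} and \eqref{res2}, whenever $V\le W$ in $\F_+$,
\begin{equation}\label{monotone}
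0\le G_W(x,y)\le G_V(x,y)\le G(x-y),\qquad x\ne y .
\end{equation}

\medskip
\noindent\textbf{Step 1: construction of the resolvent.}
Fix $\lambda>0$. Let $\Lambda_n$ be the ball of radius $n$ centered at $0$, and put $V_n=\lambda\one_{\Lambda_n}$. By \eqref{monotone}, $G_{V_n}(x,y)$ decreases to the infimum of $G_{\lambda\one_\Lambda}(x,y)$ over all balls $\Lambda$. This infimum is symmetric and translation invariant. It therefore has the form $r_\lambda(x-y)$, with $r_\lambda$ even and $0\le r_\lambda\le G$.

By \eqref{contraction},
\begin{equation}\label{mass}
\lambda\int_{\Lambda_n}\int_{\Lambda_n}G_{V_n}(z,y)\,dz\,dy\le|\Lambda_n| .
\end{equation}
Replace $G_{V_n}(z,y)$ by the smaller quantity $r_\lambda(z-y)$, divide by $|\Lambda_n|$ and let $n\to\infty$. Fatou's lemma gives $\lambda\int r_\lambda\le1$.

\medskip
\noindent\textbf{Step 2: the resolvent equation.}
By \eqref{mass}, there is a point $y_n\in\Lambda_{n/2}$ with $\int V_n(z)G_{V_n}(z,y_n)\,dz\le2^d$. Put $W_n=V_n(\cdot+y_n)$. Then
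\[
\int W_n(z)\,G_{W_n}(z,0)\,dz\le2^d .
\]
Moreover, $W_n$ is $\lambda$ times the indicator of a ball containing $\Lambda_{n/2}$. Hence $G_{W_n}(z,0)\to r_\lambda(z)$ for $z\ne0$, by \eqref{monotone}.

We pass to the limit in \eqref{res1} with $V=W_n$, $y=0$ and $x\ne0$. On $\{|z|\le R\}$, the integrand is dominated by the integrable function $\lambda G(x-z)G(z)$. The integral over $\{|z|>R\}$ is at most $2^d\sup_{|z|>R}G(x-z)$, which tends to $0$ as $R\to\infty$. We conclude that
\begin{equation}\label{resolvent}
G=r_\lambda+\lambda\,G*r_\lambda .
\end{equation}
In particular, $\int r_\lambda>0$.

\medskip
\noindent\textbf{Step 3: the characteristic exponent.}
By the Bochner--Schwartz theorem, the Fourier transform of $G$ is a positive tempered measure $\mu\ne0$. It has no atom at $0$, since $G$ tends to $0$ at infinity. Taking Fourier transforms in \eqref{resolvent} gives
\[
(1-\lambda\hat r_\lambda(\xi))\,\mu(d\xi)=\hat r_\lambda(\xi)\,d\xi .
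\]
Since $\lambda r_\lambda$ is an even subprobability density, $\lambda\hat r_\lambda(\xi)<1$ for $\xi\ne0$. Thus $\mu$ has a density $\sigma\ge0$ which is continuous on $\R^d\setminus\{0\}$, and
\begin{equation}\label{rhat}
\hat r_\lambda(\xi)=\frac{\sigma(\xi)}{1+\lambda\sigma(\xi)},\qquad \xi\ne0,\quad\lambda>0 .
\end{equation}

We claim that $\sigma$ has no zero. Consider
\[
\Theta=\{\xi\in\R^d\colon\lambda\hat r_\lambda(\xi)\to1\text{ as }\lambda\to\infty\}.
\]
The inequality $1-\cos(s+t)\le2(1-\cos s)+2(1-\cos t)$ shows that $\Theta$ is closed under addition, and $\Theta$ is symmetric. By \eqref{rhat}, $\Theta\setminus\{0\}=\{\sigma>0\}$, which is open and nonempty. Hence $\Theta=\R^d$, and the claim follows.

The function $\psi=1/\hat r_1-1$ is therefore continuous, even and nonnegative on $\R^d$, and it equals $1/\sigma$ away from $0$. By \eqref{rhat} and continuity, $\hat r_\lambda=1/(\lambda+\psi)$ for every $\lambda>0$.

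\medskip
\noindent\textbf{Step 4: the semigroup.}
Let $t>0$ and $\lambda=n/t$. Then $(1+t\psi/n)^{-n}=(\lambda\hat r_\lambda)^n$ is positive definite. Letting $n\to\infty$, we see that the continuous function $e^{-t\psi}$ is positive definite, with value at most $1$ at the origin. By Bochner's theorem, $e^{-t\psi}=\hat m_t$ for a weakly continuous convolution semigroup $(m_t)$ of symmetric subprobability measures.

Comparing Fourier transforms gives $\int_0^\infty e^{-\lambda t}m_t(dx)\,dt=r_\lambda(x)\,dx$. As $\lambda\downarrow0$, the function $\hat r_\lambda$ increases to $\sigma$, so $r_\lambda\to G$ as tempered distributions. By monotone convergence, $G(x)\,dx=\int_0^\infty m_t(dx)\,dt$. Thus $G$ is a L\'evy potential.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

The covariance $|x|^{-D}$ on $\R^d$ satisfies $(S_q)$ whenever $0<D<d/q$. For the Hermite process, $d=1$ and $qD=2-2H<1$. Hence (i) follows from Theorem \ref{thm-high} with $O=(0,T)$ and $\I=\{\one_{[0,t]}\colon t\le T\}$.

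The Fourier transform of $|x|^{-D}$ is a positive multiple of $|\xi|^{D-d}$. So $|x|^{-D}$ is a L\'evy potential exactly when $e^{-|\xi|^{d-D}}$ is positive definite, that is, when $d-D\le2$. Theorem \ref{thm-two} now gives (iii).

For the Rosenblatt process, $d=1$ and $d-D=H<2$. The process is therefore infinitely divisible, and the associated L\'evy process is symmetric stable of index $H$. The second assertion of (ii) is Proposition \ref{notsd}. \qed

\end{document}
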